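\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathds 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\Fh}{\widehat F_n}
\newcommand{\ld}[1]{\mathcal L_{#1}}
\newcommand{\pred}{\hat y_{n+1}}
\newcommand{\predl}{\hat y_{n+1}^{\backslash i}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\Bin}{\operatorname{Bin}}

\title{Cross-validation under algorithmic stability alone:\\
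optimal training-conditional coverage guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Prediction intervals based on cross-validation (CV) are known to keep their nominal level in large samples, conditional on the training data, if the algorithm is stable and its prediction error is stochastically bounded \citep{ALS}. We show that stability alone suffices, for CV as well as CV+, and that the number of folds need not diverge. This follows from a distribution-free inequality of Dvoretzky--Kiefer--Wolfowitz type. Suppose that deleting one observation moves the prediction by more than $\eps$ with probability at most $\nu$. Then the probability that any $\delta$-inflated Jackknife or Jackknife+ interval undercovers by $\eta$ is at most a constant times $e^{-cn\eta^2}+e^{-c\eta\delta/\eps}+\nu/\eta^2$. We prove that all three terms are attained, up to constants. If the response has a conditional density bounded by $B$, the worst-case coverage error of the non-inflated Jackknife at a fixed level is of order $n^{-1/2}+\sqrt\nu+B\eps$. For $\nu=0$, uniformity over all levels costs exactly a logarithmic factor in the last term.
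\end{abstract}

\section{Introduction}\label{sec:intro}
A fitted predictor is usually applied many times, and it is fitted only once. The coverage that its user experiences is therefore the coverage conditional on the training data. We ask how far this quantity can be from the nominal level for intervals based on cross-validation, when nothing is known about the data and the algorithm except for a bound on the effect of deleting observations.

\subsection{Background}
Stability has been used to control leave-one-out estimates of a single risk since \citet{RW} and \citet{DW}; see also \citet{BE}. Prediction intervals are harder to analyze, because their end points are random quantiles of dependent residuals. Some assumption is needed: the Jackknife may fail even marginally \citep{BCRT}, and the Jackknife+ may fail conditionally \citep{BB}.

\citet{SL} proved the conditional validity of CV for stable algorithms with continuous responses and stochastically bounded errors. The work closest to ours is \citet{ALS}. They removed the continuity assumption by slightly inflating the intervals, obtained uniformity over all nominal levels, and showed that the results transfer to CV+. Their main theorem still requires a stochastically bounded prediction error and a diverging number of folds, and their finite sample bounds depend on the size of that error. Stochastic boundedness is also assumed in the extension to conformal prediction by \citet{Amann}.

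\citet{LB} do not need boundedness. They treat the Jackknife+ for symmetric algorithms at a fixed level, and require stability under the addition of $m\gg1$ observations or, asymptotically, stability at all larger sample sizes. Their bound involves $m^{-1/2}$ and the cube root of the $m$-stability. \citet{PX} give bounds for uniformly stable finite-dimensional models. For the generalization error of a uniformly stable algorithm with respect to one fixed loss, sharp tail bounds were recently found by \citet{NN}; see also \citet{Dew}. We are not aware of earlier matching upper and lower bounds for conditional coverage.

\subsection{Our contributions}
\emph{First}, we remove stochastic boundedness from both parts of the main theorem of \citet{ALS} (Theorem~\ref{thm:asy}). We also remove the condition that the number of folds diverges (Theorem~\ref{thm:cv}).

\emph{Second}, we give a finite sample bound which holds uniformly over all nominal levels and depends on the distribution and the algorithm only through stability (Theorem~\ref{thm:fin}). A lower bound shows that it has the optimal dependence on all of its parameters (Theorem~\ref{thm:low}).

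\emph{Third}, we determine the optimal rate for non-inflated Jackknife intervals in the continuous case, at a fixed level for all $(\eps,\nu)$, and uniformly over the levels for $\nu=0$ (Theorems~\ref{thm:cont} and~\ref{thm:lowcont}).

\subsection{Organization of the paper}
Section~\ref{sec:setting} contains the definitions. The general case is treated in Section~\ref{sec:general} and the continuous case in Section~\ref{sec:cont}. Section~\ref{sec:opt} shows that the bounds are optimal. The main text deals with the Jackknife and the Jackknife+, and Appendix~\ref{app:cv} with CV and CV+. The remaining appendices contain the proofs.

\section{Setting}\label{sec:setting}
\subsection{The data}
Let $n\ge2$ and let $z_i=(y_i,x_i)$, $1\le i\le n+1$, be i.i.d.\ with distribution $\mathcal P$ on $\R\times\R^p$. Both $\mathcal P$ and $p$ may depend on $n$ in an arbitrary way. The training data are $T_n=(z_1,\dots,z_n)$, and $T_n^{\backslash i}$ denotes the training data without $z_i$.

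\subsection{The prediction algorithm}
An algorithm is a measurable map $\A$ that assigns a real prediction $\A(x,T)$ to a feature vector $x$ and a training set $T$. It may depend on $n$, and it need not be symmetric in the training points. Put
\[
\pred=\A(x_{n+1},T_n),\qquad \hat y_l^{\backslash i}=\A(x_l,T_n^{\backslash i}),\qquad
\hat u_i=y_i-\hat y_i^{\backslash i},\qquad \Delta_i=\pred-\predl .
\]

\begin{definition}[Stability]
For $\eps\ge0$ and $\delta>0$ let
\[
\nu_n(\eps)=\frac1n\sum_{i=1}^n\P(|\Delta_i|>\eps),\qquad
\beta_n(\eps,\delta)=\frac1n\sum_{i=1}^n\E\min\Big\{1,\frac{(|\Delta_i|-\eps)_+}{\delta}\Big\}.
\]
The predictor is $(\eps,\nu)$-stable if $\nu_n(\eps)\le\nu$. It is stable if $\nu_n(\eps)\to0$ as $n\to\infty$ for every $\eps>0$.
\end{definition}

The first notion goes back to \citet{BCRT}, and the second is the one used by \citet{ALS}. Note that $\beta_n(\eps,\delta)\le\nu_n(\eps)$.

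\subsection{The goal}
For a distribution function $F$ and $\alpha\in\R$ let $Q_\alpha^F=\inf\{t:F(t)\ge\alpha\}\in[-\infty,\infty]$. Let $q^J_\alpha$ and $q^{J+}_\alpha$ be the $\alpha$-quantiles of the empirical distributions of $(\pred+\hat u_i)_{i\le n}$ and $(\predl+\hat u_i)_{i\le n}$, respectively. Throughout, $\star$ stands for either $J$ (Jackknife) or $J+$ (Jackknife+). For $\delta\in\R$ we consider the intervals and conditional coverage probabilities
\[
PI^\star_{\alpha_1,\alpha_2}(\delta)=[q^\star_{\alpha_1}-\delta,\;q^\star_{\alpha_2}+\delta],\qquad
\cov^\star_{\alpha_1,\alpha_2}(\delta)=\P\big(y_{n+1}\in PI^\star_{\alpha_1,\alpha_2}(\delta)\mid T_n\big),
\]
where $[a,b]=\emptyset$ if $a>b$. For $\delta\ge0$, our goal is to bound\footnote{Only finitely many different intervals occur, so the supremum is measurable.}
\[
\err^\star(\delta)=\sup_{0\le\alpha_1\le\alpha_2\le1}
\max\big\{(\alpha_2-\alpha_1)-\cov^\star_{\alpha_1,\alpha_2}(\delta),\;
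\cov^\star_{\alpha_1,\alpha_2}(-\delta)-(\alpha_2-\alpha_1)\big\}\in[0,1].
\]
If $\err^\star(\delta)$ is small, then no inflated interval undercovers and no shrunken interval overcovers by much. In particular, the levels may be chosen after seeing the training data. The quantity $\err^\star(0)$ is the largest absolute coverage error of the undistorted intervals.

\begin{definition}[Continuous case]
Assumption \textbf{CC} holds if $y_1$ has a conditional density $f_{y_1\mid x_1}$ given $x_1$, and $\|f_{y_1\mid x_1}\|_\infty$ is almost surely finite and stochastically bounded as $n\to\infty$.
\end{definition}

\subsection{Notation}
Let $F_n(t)=\P(y_{n+1}-\pred\le t\mid T_n)$, and let $\Fh$ be the empirical distribution function of $\hat u_1,\dots,\hat u_n$. The L\'evy gauge of \citet{ALS} is
\[
\ld\delta(F,G)=\sup_{t\in\R}\max\{F(t)-G(t+\delta),\;G(t)-F(t+\delta)\}.
\]
Unless stated otherwise, $c$ and $C$ are positive universal constants whose values may change. We use the conventions $1/0=\infty$, $e^{-\infty}=0$ and $0\log\infty=0$.

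\section{Validity under stability alone}\label{sec:general}
\begin{theorem}[Asymptotic conservativeness and validity]\label{thm:asy}
Suppose the predictor is stable.
\begin{enumerate}[label=(\roman*)]
\item \emph{General case:} $\E\err^\star(\delta)\to0$ for every $\delta>0$.
\item \emph{Continuous case:} If Assumption \textbf{CC} holds, then $\E\err^\star(0)\to0$.
\end{enumerate}
\end{theorem}

These are the conclusions of Theorem~3.2 and Corollary~4.2 of \citet{ALS}, without their assumption that $y_{n+1}-\pred$ is stochastically bounded. There is no conflict with their Proposition~5.1, which says that without this assumption conservative intervals around the predictor have unbounded expected length. Boundedness is needed for short intervals, but not for correct coverage.

Theorem~\ref{thm:asy} is a consequence of our main result.

\begin{theorem}[Distribution-free finite sample guarantees]\label{thm:fin}
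For every $n\ge2$, every distribution, every algorithm, and all $\delta>0$, $\eps\ge0$ and $\eta>0$,
\begin{equation}\label{eq:main}
\P\big(\err^\star(\delta)\ge\eta\big)\le
C\Big(e^{-cn\eta^2}+e^{-c\eta\delta/\eps}+\frac{\beta_n(\eps,\delta)}{\eta^2}\Big).
\end{equation}
Moreover, $\E[\err^\star(\delta)^2]\le C\,(1/n+\beta_n(0,\delta))$.
\end{theorem}

The three terms in \eqref{eq:main} account for sampling noise, for small changes of the prediction, and for rare large changes. Integrating over $\eta$ shows that an $(\eps,\nu)$-stable predictor satisfies
\begin{equation}\label{eq:mean}
\E\err^\star(\delta)\le C\big(n^{-1/2}+\eps/\delta+\sqrt\nu\big).
\end{equation}

\begin{remark}
The moment version of Proposition~A.2 in \citet{ALS} bounds the probability of undercoverage by a constant times
\[
\frac1{\eta^2}\Big(\frac{\inf_\mu\E|y_{n+1}-\pred-\mu|}{n\delta}+\frac1n\sum_{i=1}^n\frac{\E|\Delta_i|}{\delta}\Big).
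\]
The bound \eqref{eq:main} does not involve the prediction error, and it changes the rate. For example, let $\delta$ be fixed and let $\sqrt n\Delta_i$ have uniformly subexponential tails. The preceding display then gives at best the rate $n^{-1/4}$ when $\E|\Delta_i|$ is of order $n^{-1/2}$, whereas \eqref{eq:mean} gives $n^{-1/2}\log n$. If $\sqrt n\Delta_i$ is bounded, we obtain $n^{-1/2}$, the rate of sample splitting.
\end{remark}

The core of Theorem~\ref{thm:fin} is the following inequality for the leave-one-out residuals.

\begin{proposition}[An inequality of Dvoretzky--Kiefer--Wolfowitz type]\label{prop:dkw}
In the setting of Theorem~\ref{thm:fin},
\begin{enumerate}[label=(\roman*)]
\item $\E\big[\ld\delta(\Fh,F_n)^2\big]\le 4/n+28\,\beta_n(0,\delta)$;
\item $\P\big(\ld\delta(\Fh,F_n)\ge\eta\big)\le 5e^{-n\eta^2/20}+5e^{-\eta\delta/(60\eps)}+448\,\beta_n(\eps,\delta)/\eta^2$.
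\end{enumerate}
\end{proposition}

\citet{ALS} integrate a pointwise variance bound over a range that contains most of the prediction errors, and this is where they need boundedness. We instead test $\Fh-F_n$ against a function of its own running maximum, as in pathwise proofs of Doob's inequality \citep{ABPST}. This test function depends on the data, but it inherits the stability of the predictor, so the classical device of exchanging one training point with the test point applies to it (see \citet{FV} for a related use of this device). Small changes of the prediction are absorbed by a small part of the inflation $\delta$. Spending $\delta$ in many such parts produces the second term of \eqref{eq:main}.

\section{Non-inflated intervals in the continuous case}\label{sec:cont}
Suppose that $\|f_{y_1\mid x_1}\|_\infty\le B$ almost surely. Then $\err^\star(0)\le\err^\star(\delta)+4B\delta$, and optimizing $\delta$ in \eqref{eq:mean} gives
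\begin{equation}\label{eq:crude}
\E\err^\star(0)\le C\big(n^{-1/2}+\sqrt\nu+\sqrt{B\eps}\big).
\end{equation}
This passage through inflated intervals loses a square root in the last term.

\begin{theorem}[Rates without inflation]\label{thm:cont}
Suppose that $\|f_{y_1\mid x_1}\|_\infty\le B$ almost surely and that the predictor is $(\eps,\nu)$-stable.
\begin{enumerate}[label=(\roman*)]
\item \emph{Fixed levels:} For all $0\le\alpha_1\le\alpha_2\le1$ and $\eta>0$,
\[
\P\big(|\cov^\star_{\alpha_1,\alpha_2}(0)-(\alpha_2-\alpha_1)|\ge\eta\big)\le\frac{C}{\eta^2}\Big(\frac1n+\nu+B^2\eps^2\Big).
\]
In particular, the expected absolute coverage error is at most $C(n^{-1/2}+\sqrt\nu+B\eps)$.
\item \emph{All levels:} If $\nu=0$ and $B\eps\le1$, then
\[
\E\err^\star(0)\le C\Big(n^{-1/2}+B\eps\log\frac{e}{B\eps}\Big).
\]
\end{enumerate}
\end{theorem}

Thus the ordinary Jackknife attains the rate $n^{-1/2}$ at any fixed level as soon as $B\eps=O(n^{-1/2})$ and $\nu=O(1/n)$, whatever the dimension. The proof of (ii) adapts an idea of \citet{NN}, who interpret an exponential moment as the expected number of fixed points of a random map. Their theorem concerns summands with small bounded differences, which our indicators do not have. We use instead that only residuals close to a threshold can cross it.

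\section{Optimality of the bounds}\label{sec:opt}
The bound \eqref{eq:main} cannot be improved, even for a single nominal level and for symmetric algorithms.

\begin{theorem}[Lower bound in the general case]\label{thm:low}
For every $\alpha\in(0,1)$ there are constants $c,C>0$, depending only on $\alpha$, with the following property. For all $n\ge2$, $\delta>0$, $\eps\ge0$, $\nu\in[0,1]$ and $0<\eta\le c$, there are a distribution and a symmetric $(\eps,\nu)$-stable algorithm such that, for both $\star=J$ and $\star=J+$,
\[
\P\big(\cov^\star_{0,\alpha}(\delta)<\alpha-\eta\big)\ge
c\Big(e^{-Cn\eta^2}+e^{-C\eta\delta/\eps}+\min\Big\{1,\frac{\nu}{\eta^2}\Big\}\Big).
\]
\end{theorem}

Taking $\eps=0$ and $\eta$ of order $n^{-1/2}+\sqrt\nu$ shows that the second moment bound in Theorem~\ref{thm:fin} is optimal as well.

\begin{theorem}[Lower bounds in the continuous case]\label{thm:lowcont}
Let $n\ge2$, $B>0$, $0\le\eps\le1/B$ and $\nu\in[0,1]$. The following suprema range over all distributions with $\|f_{y_1\mid x_1}\|_\infty\le B$ and all symmetric $(\eps,\nu)$-stable algorithms.
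\begin{enumerate}[label=(\roman*)]
\item For $\alpha\in(0,1)$ we have $\sup\E|\cov^J_{0,\alpha}(0)-\alpha|\ge c\,(n^{-1/2}+\sqrt\nu+B\eps)$, where $c$ depends only on $\alpha$.
\item For $\nu=0$ we have $\sup\E\err^J(0)\ge c\,\big(n^{-1/2}+B\eps\log(e/(B\eps))\big)$.
\end{enumerate}
\end{theorem}

Uniformity over the levels is therefore free in the general case, but not in the continuous case. Our example for the term involving $\nu$ localizes the checksum construction of \citet{BB}. The examples for the terms involving $\eps$ let a stable algorithm single out one atypical feature among many, an idea that \citet{Dew} uses for the generalization error.

\section{Summary}
Stability is the only assumption needed for the conditional coverage of inflated CV and CV+ intervals. For the Jackknife and the Jackknife+, Theorems~\ref{thm:fin} and~\ref{thm:low} determine the worst-case probability of undercoverage, up to constant factors in front of the three terms and in the exponents. In the continuous case we have found the optimal rate of the Jackknife at a fixed level, and uniformly over all levels when $\nu=0$ or, by \eqref{eq:crude}, when $\eps=0$. We have not determined the uniform rate of non-inflated intervals when $\eps$ and $\nu$ are both positive. It lies between the bounds of Theorem~\ref{thm:lowcont} and \eqref{eq:crude}.

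\begin{thebibliography}{99}
\bibitem[Acciaio et~al.(2013)]{ABPST} Acciaio, B., Beiglb\"ock, M., Penkner, F., Schachermayer, W. and Temme, J. (2013). A trajectorial interpretation of Doob's martingale inequalities. \emph{Ann. Appl. Probab.} 23, 1494--1505.
\bibitem[Amann(2025)]{Amann} Amann, N. (2025). Conditional validity and a fast approximation formula of full conformal prediction sets. arXiv:2508.05272.
\bibitem[Amann et~al.(2023)]{ALS} Amann, N., Leeb, H. and Steinberger, L. (2023). Uncertainty quantification via cross-validation and its variants under algorithmic stability. arXiv:2312.14596.
\bibitem[Barber et~al.(2021)]{BCRT} Barber, R.~F., Cand\`es, E.~J., Ramdas, A. and Tibshirani, R.~J. (2021). Predictive inference with the jackknife+. \emph{Ann. Statist.} 49, 486--507.
\bibitem[Bian and Barber(2023)]{BB} Bian, M. and Barber, R.~F. (2023). Training-conditional coverage for distribution-free predictive inference. \emph{Electron. J. Stat.} 17, 2044--2066.
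\bibitem[Bousquet and Elisseeff(2002)]{BE} Bousquet, O. and Elisseeff, A. (2002). Stability and generalization. \emph{J. Mach. Learn. Res.} 2, 499--526.
\bibitem[Devroye and Wagner(1979)]{DW} Devroye, L. and Wagner, T.~J. (1979). Distribution-free inequalities for the deleted and holdout error estimates. \emph{IEEE Trans. Inform. Theory} 25, 202--207.
\bibitem[Dewasurendra(2026)]{Dew} Dewasurendra, P. (2026). The sharp tail of uniform stability. arXiv:2608.24098.
\bibitem[Feldman and Vondr\'ak(2018)]{FV} Feldman, V. and Vondr\'ak, J. (2018). Generalization bounds for uniformly stable algorithms. \emph{Advances in Neural Information Processing Systems} 31.
\bibitem[Greenberg and Mohri(2014)]{GM} Greenberg, S. and Mohri, M. (2014). Tight lower bound on the probability of a binomial exceeding its expectation. \emph{Statist. Probab. Lett.} 86, 91--98.
\bibitem[Liang and Barber(2025)]{LB} Liang, R. and Barber, R.~F. (2025). Algorithmic stability implies training-conditional coverage for distribution-free prediction methods. \emph{Ann. Statist.} 53. arXiv:2311.04295.
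\bibitem[Nguyen-Cung and Nguyen(2026)]{NN} Nguyen-Cung, T. and Nguyen, B.~T. (2026). Logarithmic-free moment and generalization bounds for uniformly stable algorithms. arXiv:2608.09870.
\bibitem[Pournaderi and Xiang(2024)]{PX} Pournaderi, M. and Xiang, Y. (2024). Training-conditional coverage bounds for uniformly stable learning algorithms. arXiv:2404.13731.
\bibitem[Rogers and Wagner(1978)]{RW} Rogers, W.~H. and Wagner, T.~J. (1978). A finite sample distribution-free performance bound for local discrimination rules. \emph{Ann. Statist.} 6, 506--514.
\bibitem[Steinberger and Leeb(2023)]{SL} Steinberger, L. and Leeb, H. (2023). Conditional predictive inference for stable algorithms. \emph{Ann. Statist.} 51, 290--311.
\end{thebibliography}

\appendix
\section{Cross-validation and CV+}\label{app:cv}
Let $K_1,\dots,K_k$ be a partition of $\{1,\dots,n\}$ into $k\ge2$ nonempty folds. For $i\in K_j$, let $T_n^{\backslash i}$ now denote the training data without the whole fold $K_j$, and put $w_i=1/(k|K_j|)$. In Section~\ref{sec:setting}, give the index $i$ the weight $w_i$ instead of $1/n$ in all averages and empirical distributions. Then $J$ and $J+$ become the CV and CV+ methods of \citet{ALS}, and stability becomes their leave-one-fold-out stability. Put
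\[
N=\frac1{\max_iw_i}=k\min_j|K_j|.
\]

\begin{theorem}[Arbitrary folds]\label{thm:cv}
Theorem~\ref{thm:fin} and Proposition~\ref{prop:dkw} hold for CV and CV+, with $n$ replaced by $N$ in the terms $1/n$ and $n\eta^2$. Theorem~\ref{thm:asy} holds for CV and CV+ if $N\to\infty$.
\end{theorem}

We always have $N\ge k$, and $N\ge n/2$ if the fold sizes differ by at most one. So Theorem~\ref{thm:cv} covers a diverging number of folds as well as, say, five balanced folds. The condition $N\to\infty$ is necessary. Indeed, $\Fh$ has an atom of mass at least $1/N$, so a constant predictor with a response uniform on $[0,1]$ has $\err^\star(\delta)\ge1/N-2\delta$.

\section{Proofs for Section~\ref{sec:general} and Appendix~\ref{app:cv}}\label{app:gen}
We work in the setting of Appendix~\ref{app:cv}, which contains the Jackknife as the case $k=N=n$. For $z=(y,x)$ let
\[
R(z)=y-\A(x,T_n),\qquad R_i(z)=y-\A(x,T_n^{\backslash i}).
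\]
Thus $\hat u_i=R_i(z_i)$, and the function $R_i$ does not depend on $z_i$. Let $z_1',\dots,z_n'$ be further independent observations. A superscript $(i)$ indicates that $z_i$ has been replaced by $z_i'$ in the training data.

\subsection{Auxiliary lemmas}
\begin{lemma}\label{lem:chain}
Let $z\sim\mathcal P$ be independent of everything else, and let $l\ne i$.
\begin{enumerate}[label=(\alph*)]
\item $R(z)-R^{(i)}(z)$ is a sum of two terms whose absolute values are distributed like $|\Delta_i|$.
\item $R_l(z)-R_l^{(i)}(z)$ is a sum of four terms. In absolute value, two are distributed like $|\Delta_i|$ and two like $|\Delta_l|$. Moreover, $\hat u_l-\hat u_l^{(i)}$ is distributed like $R_l(z)-R_l^{(i)}(z)$.
\item $\hat u_i-R^{(i)}(z_i)$ is distributed like $\Delta_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $R_i=R_i^{(i)}$, we have $R-R^{(i)}=(R-R_i)+(R_i^{(i)}-R^{(i)})$, which gives (a). For (b), write $R_l-R_l^{(i)}=(R_l-R)+(R-R^{(i)})+(R^{(i)}-R_l^{(i)})$, and note that $z_l$ is independent of $(R_l,R_l^{(i)})$. The variable in (c) equals $(R_i^{(i)}-R^{(i)})(z_i)$, and $z_i$ is independent of $T_n^{(i)}$.
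\end{proof}

\begin{lemma}\label{lem:doob}
Let $\mu,\mu'$ be atomless probability measures on $\R$. Put $X(t)=(\mu-\mu')((-\infty,t])$, $M(u)=\sup_{t\ge u}X(t)$ and $S=\sup_tX(t)$. If $\psi$ is nondecreasing, Lipschitz and zero on $(-\infty,0]$, then
\[
\int\psi(M)\,d(\mu-\mu')=\int_0^Ss\,\psi'(s)\,ds.
\]
\end{lemma}
\begin{proof}
The function $X$ is continuous and vanishes at $\pm\infty$. For $0<s\le S$, the set $\{X\ge s\}$ therefore has a largest element $\tau_s$. It satisfies $X(\tau_s)=s$ and $\{M\ge s\}=(-\infty,\tau_s]$. Now write $\psi(M(u))=\int_0^S\psi'(s)\one\{u\le\tau_s\}\,ds$ and use Fubini's theorem.
\end{proof}

Fix $\eps\ge0$ and $\lambda>0$. Let $W$ be uniform on $[0,\lambda]$ and independent of all data, and let $\phi$ be its distribution function. For integers $j\ge0$ define
\[
X_j(t)=\sum_iw_i\,\phi(t-\hat u_i-4j\eps)-\int\phi(t-R(z)+2j\eps)\,d\mathcal P(z),
\]
\[
M_j(u)=\sup_{t\ge u}X_j(t),\qquad S_j=\sup_tX_j(t),\qquad \xi_j=R(z_{n+1})-2j\eps+W.
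\]
The function $X_j$ is $1/\lambda$-Lipschitz. Hence $M_j$ is $1/\lambda$-Lipschitz, and it is nonincreasing with values in $[0,1]$. Also, $S_j$ is nonincreasing in $j$. Since $X_j(t)\ge\Fh(t-4j\eps-\lambda)-F_n(t+2j\eps)$, we have
\begin{equation}\label{eq:dom}
\sup_t\big[\Fh(t)-F_n(t+\delta)\big]\le S_j\qquad\text{if }6j\eps+\lambda\le\delta.
\end{equation}

\begin{lemma}\label{lem:rec}
Let $\psi$ be as in Lemma~\ref{lem:doob}, with Lipschitz constant $\Lambda$, and let $b=\beta_n(\eps,\lambda)$. For every $j\ge1$,
\[
\E\int_0^{S_j}s\,\psi'(s)\,ds+\E\psi\big(M_j(\xi_j)\big)\le\E\psi\big(M_{j-1}(\xi_{j-1})+1/N\big)+7\Lambda b.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:doob}, applied conditionally on $T_n$, the left-hand side equals
\begin{equation}\label{eq:lhs}
\sum_iw_i\,\E\psi\big(M_j(\hat u_i+4j\eps+W)\big).
\end{equation}
Put $\rho_m(r)=\min\{1,(|r|-m\eps)_+/\lambda\}$ and $b_i=\E\rho_1(\Delta_i)$, so that $b=\sum_iw_ib_i$. Note that $\rho_m(r_1+\dots+r_m)\le\sum_l\rho_1(r_l)$. Fix $i$. As $\phi$ is nondecreasing and $1/\lambda$-Lipschitz with values in $[0,1]$,
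\begin{align*}
\phi(t-\hat u_l-4j\eps)&\le\phi\big(t-\hat u_l^{(i)}-4(j-1)\eps\big)+\rho_4\big(\hat u_l-\hat u_l^{(i)}\big),\\
\phi(t-R(z)+2j\eps)&\ge\phi\big(t-R^{(i)}(z)+2(j-1)\eps\big)-\rho_2\big(R(z)-R^{(i)}(z)\big).
\end{align*}
The term $l=i$ of $X_j$ is at most $1/N$. Hence $X_j\le X_{j-1}^{(i)}+1/N+e_i$ everywhere, where
\[
e_i=\sum_{l\ne i}w_l\,\rho_4\big(\hat u_l-\hat u_l^{(i)}\big)+\int\rho_2\big(R-R^{(i)}\big)\,d\mathcal P .
\]
Lemma~\ref{lem:chain} gives $\E e_i\le2b+4b_i$. Taking suprema, we get $M_j\le M_{j-1}^{(i)}+1/N+e_i$.

Let $\xi'=R^{(i)}(z_i)-2(j-1)\eps+W$. Then $\xi'-(\hat u_i+4j\eps+W)\le|\hat u_i-R^{(i)}(z_i)|-\eps$. By the monotonicity and the Lipschitz property of $M^{(i)}_{j-1}$,
\[
M_j(\hat u_i+4j\eps+W)\le M_{j-1}^{(i)}(\xi')+1/N+e_i+\rho_1\big(\hat u_i-R^{(i)}(z_i)\big).
\]
The pair $(T_n^{(i)},z_i)$ is distributed like $(T_n,z_{n+1})$, so $M_{j-1}^{(i)}(\xi')$ is distributed like $M_{j-1}(\xi_{j-1})$. The $i$-th expectation in \eqref{eq:lhs} is therefore at most $\E\psi(M_{j-1}(\xi_{j-1})+1/N)+\Lambda(2b+5b_i)$. Averaging with the weights $w_i$ finishes the proof.
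\end{proof}

The next lemma passes from the L\'evy gauge to coverage, following \citet{ALS}. Put
\[
d_i(\eps)=\P(|\Delta_i|>\eps\mid T_n),\qquad \bar d(\eps)=\sum_iw_id_i(\eps),
\]
so that $\E\bar d(\eps)=\nu_n(\eps)$. Let $\zeta>0$. By Markov's inequality, $\sum_iw_i\one\{|\Delta_i|>\eps\}\le\zeta$ holds with conditional probability at least $1-\bar d(\eps)/\zeta$. On this event,
\begin{equation}\label{eq:plus}
q^J_{\alpha-\zeta}-\eps\le q^{J+}_\alpha\le q^J_{\alpha+\zeta}+\eps\qquad\text{for all }\alpha\in\R,
\end{equation}
because the values $\pred+\hat u_i$ and $\predl+\hat u_i$ differ by at most $\eps$, except for indices of total weight at most $\zeta$.

\begin{lemma}\label{lem:cov}
For $\delta>0$ we have, almost surely,
\[
\err^J(\delta)\le2\ld{\delta/2}(\Fh,F_n),\qquad
\err^{J+}(\delta)\le2\ld{\delta/4}(\Fh,F_n)+3\sqrt{\bar d(\delta/2)}.
\]
\end{lemma}
\begin{proof}
Write $\ell=\ld{\delta/2}(\Fh,F_n)$ and $Q_a=Q_a^{\Fh}$. For $a\in(0,1]$,
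\[
F_n(Q_a-\delta)\le\Fh(Q_a-\delta/2)+\ell\le a+\ell,\qquad
F_n((Q_a+\delta)-)\ge\Fh(Q_a)-\ell\ge a-\ell .
\]
The bound $a+\ell$ extends trivially to all $a\ge0$, and the bound $a-\ell$ to all $a\le1$. Hence
\begin{align*}
\cov^J_{a_1,a_2}(\delta)&\ge a_2-a_1-2\ell&&\text{if }a_1\ge0,\ a_2\le1,\\
\cov^J_{a_1,a_2}(-\delta)&\le a_2-a_1+2\ell&&\text{if }a_1\le a_2,\ a_1\le1,\ a_2\ge0 .
\end{align*}
This proves the first claim. If \eqref{eq:plus} holds with $\eps=\delta/2$, then
\[
PI^{J+}_{\alpha_1,\alpha_2}(\delta)\supseteq PI^J_{\alpha_1+\zeta,\alpha_2-\zeta}(\delta/2),\qquad
PI^{J+}_{\alpha_1,\alpha_2}(-\delta)\subseteq PI^J_{\alpha_1-\zeta,\alpha_2+\zeta}(-\delta/2).
\]
So $\err^{J+}(\delta)\le2\ld{\delta/4}(\Fh,F_n)+2\zeta+\bar d(\delta/2)/\zeta$. Let $\zeta$ decrease to $\sqrt{\bar d(\delta/2)}$.
\end{proof}

\subsection{Proofs of the main results}
The following three proofs also establish Theorem~\ref{thm:cv}.

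\begin{proof}[Proof of Proposition~\ref{prop:dkw}]
We bound the supremum in \eqref{eq:dom}. The other half of the L\'evy gauge obeys the same bounds, as one sees by changing the signs of all responses and predictions.

(i) Use Lemma~\ref{lem:rec} with $\eps=0$, $\lambda=\delta$, $j=1$ and $\psi(s)=s_+$. Then $M_1=M_0$ and $\xi_1=\xi_0$, so $\frac12\E S_1^2\le1/N+7\beta_n(0,\delta)$. Adding the two halves gives the claim.

(ii) We may assume $\eta\le1$. Take $\lambda=\delta/2$, so that $b\le2\beta_n(\eps,\delta)$, and let
\[
m=\Big\lfloor\min\Big\{\frac{\eta N}4,\frac{\delta}{12\eps}\Big\}\Big\rfloor,\qquad
\psi_j(s)=\min\Big\{1,\frac4\eta\Big(s-\frac\eta2-\frac jN\Big)_+\Big\}\quad(0\le j\le m).
\]
These functions satisfy $\psi_j(s+1/N)=\psi_{j-1}(s)$, $\psi_m(\eta)=1$ and $\int_0^Ss\psi_j'(s)\,ds\ge\frac\eta2\psi_j(S)$. Put $P_j=\E\psi_j(S_j)$ and $A_j=\E\psi_j(M_j(\xi_j))$. Lemma~\ref{lem:rec} yields
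\[
\tfrac\eta2P_j+A_j\le A_{j-1}+28b/\eta\qquad(1\le j\le m).
\]
We have $P_j\ge A_j$ and $P_j\ge P_m$, and so $\frac\eta2P_j\ge\frac\eta4(A_j+P_m)$. With $D=P_m-112b/\eta^2$, it follows that
\[
(1+\eta/4)(A_j+D)\le A_{j-1}+D .
\]
Iterating, we get $D\le A_m+D\le2(1+\eta/4)^{-m}$. Since $\log(1+\eta/4)\ge\eta/5$,
\[
\P(S_m\ge\eta)\le P_m\le\frac52\exp\Big(-\min\Big\{\frac{N\eta^2}{20},\frac{\eta\delta}{60\eps}\Big\}\Big)+\frac{224\,\beta_n(\eps,\delta)}{\eta^2}.
\]
As $6m\eps+\lambda\le\delta$, we may apply \eqref{eq:dom}. Adding the two halves completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fin}]
If $\eps>\delta/4$, then \eqref{eq:main} is trivial for a suitable $C$, because $\err^\star(\delta)\le1$. If $\eps\le\delta/4$, then $\E\bar d(\delta/2)=\nu_n(\delta/2)\le4\beta_n(\eps,\delta)$. Moreover, $\beta_n(\eps,\delta/2)\le\beta_n(\eps,\delta/4)\le4\beta_n(\eps,\delta)$. Both claims now follow from Lemma~\ref{lem:cov}, Proposition~\ref{prop:dkw} and Markov's inequality.
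\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asy}]
For every $\eps>0$ we have $\beta_n(0,\delta)\le\eps/\delta+\nu_n(\eps)$. So stability implies $\beta_n(0,\delta)\to0$, and (i) follows from Theorem~\ref{thm:fin}. Given $(T_n,x_{n+1})$, the set $PI^\star_{\alpha_1,\alpha_2}(\delta)\setminus PI^\star_{\alpha_1,\alpha_2}(-\delta)$ has Lebesgue measure at most $4\delta$. Hence
\[
\err^\star(0)\le\err^\star(\delta)+\E\min\{1,4\delta\|f_{y_1\mid x_1}\|_\infty\}.
\]
For (ii), let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\section{Proofs for Section~\ref{sec:cont}}\label{app:cont}
We return to the Jackknife and assume the conditions of Theorem~\ref{thm:cont}. Let $F_{n,i}(t)=\mathcal P(\{z:R_i(z)\le t\})$. Like $F_n$, this function is $B$-Lipschitz. Hence $V_i=F_{n,i}(\hat u_i)$ is uniform on $[0,1]$, conditionally on all observations other than $z_i$. Put
\[
Y(t)=\frac1n\sum_{i=1}^n\one\{V_i\le t\}-t\quad(0\le t\le1),\qquad \kappa=\max\{8B\eps,1/n\},
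\]
and let $Y=0$ outside $[0,1]$. For $l\ne i$ let $d_{il}=\mathcal P(\{z:|R_i(z)-R_i^{(l)}(z)|>4\eps\})$, which does not depend on $z_i$. With $\nu_i=\P(|\Delta_i|>\eps)$, Lemma~\ref{lem:chain} shows that $\E d_{il}\le2\nu_i+2\nu_l$. Since $\|F_{n,i}-F_{n,i}^{(l)}\|_\infty\le4B\eps+d_{il}$,
\begin{equation}\label{eq:Vstab}
|V_i-V_i^{(l)}|\le\kappa+d_{il}\quad\text{outside an event of probability at most }\E d_{il}.
\end{equation}

\subsection{Auxiliary lemmas}
Let $c^\star_\alpha=\P(y_{n+1}\le q^\star_\alpha\mid T_n)$. By continuity, $\cov^\star_{\alpha_1,\alpha_2}(0)=c^\star_{\alpha_2}-c^\star_{\alpha_1}$ for $\alpha_1\le\alpha_2$.

\begin{lemma}\label{lem:inv}
Let $\alpha\in[0,1]$, $\zeta>0$ and $\zeta\ge B\eps$. If $\bar d(\eps)\le\zeta^2$ and $|Y(\alpha+j\zeta)|<\zeta$ for all integers $|j|\le3$, then $|c^\star_\alpha-\alpha|\le7\zeta$.
\end{lemma}
\begin{proof}
We have $|F_n(\hat u_i)-V_i|\le B\eps+d_i(\eps)$, and this exceeds $2\zeta$ for at most $\zeta n$ indices. For $a\in(0,1]$, the number $c^J_a$ is the $\lceil an\rceil$-th smallest of the $F_n(\hat u_i)$. If $c^J_a<a-4\zeta$, then at least $(a-\zeta)n$ of the $V_i$ are at most $a-2\zeta$, so $Y(a-2\zeta)\ge\zeta$. If $c^J_a>a+4\zeta$, then fewer than $(a+\zeta)n$ of the $V_i$ are at most $a+2\zeta$, so $Y(a+2\zeta)<-\zeta$. Together with $c^J_0=0$, this shows $|c^J_a-a|\le4\zeta$ for all $a\in\{\alpha-\zeta,\alpha,\alpha+\zeta\}\cap[0,1]$.

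By \eqref{eq:plus}, $c^J_{\alpha-\zeta}-2\zeta\le c^{J+}_\alpha\le c^J_{\alpha+\zeta}+2\zeta$. This gives the claim for $J+$; if $\alpha\pm\zeta\notin[0,1]$, the corresponding inequality is trivial.
\end{proof}

\begin{lemma}\label{lem:var}
For every $t$ we have $\E Y(t)^2\le1/(4n)+4\kappa^2+24\nu$.
\end{lemma}
\begin{proof}
Let $t\in[0,1]$, $g_i=\one\{V_i\le t\}-t$ and $i\ne l$. Both $g_i$ and $g_i^{(l)}$ are centered given all observations other than $z_i$, and $g_l^{(i)}$ does not depend on $z_i$. The same holds with $i$ and $l$ exchanged. Hence
\[
\E g_ig_l=\E\big[(g_i-g_i^{(l)})(g_l-g_l^{(i)})\big]\le\P\big(g_i\ne g_i^{(l)},\ g_l\ne g_l^{(i)}\big).
\]
Let $E_{il}=\{|V_i^{(l)}-t|\le\kappa\}$. Conditioning on all observations other than $z_i$ gives $\P(E_{il}\cap E_{li})\le4\kappa^2$. By the same conditioning and \eqref{eq:Vstab},
\[
\P\big(g_i\ne g_i^{(l)},\ E_{il}^c\big)\le\E d_{il}+\P\big(\kappa<|V_i^{(l)}-t|\le\kappa+d_{il}\big)\le3\,\E d_{il}.
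\]
So $\E g_ig_l\le4\kappa^2+12(\nu_i+\nu_l)$. Sum over $i\ne l$ and use $\E g_i^2\le1/4$.
\end{proof}

\begin{lemma}\label{lem:exp}
Let $\nu=0$, let $I=(t_1,t_2]\subseteq[0,1]$ have length $|I|>0$, and put $Y(I)=Y(t_2)-Y(t_1)$. For every integer $s\ge1$,
\[
\P\Big(|Y(I)|>C\big(\sqrt{s|I|/n}+s\kappa\big)\Big)\le10e^{-s}.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:Vstab}, replacing $r$ observations other than $z_i$ by independent copies almost surely changes $V_i$ by at most $r\kappa$. We use this for finitely many replacements only.

\emph{Step 1: Few $V_i$ are close to the end points.} For an integer $r\ge1$ let $m(t,r)=\#\{i:|V_i-t|\le r\kappa\}$. Fix a set $S$ of $r$ indices. For $i\in S$, let $\tilde V_i$ be $V_i$ computed with $z_l'$ in place of $z_l$ for all $l\in S\setminus\{i\}$. Given everything except $(z_i)_{i\in S}$, the $\tilde V_i$ are independent and uniform, and $|\tilde V_i-V_i|\le r\kappa$. Hence
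\[
\E\binom{m(t,r)}r\le\binom nr(4r\kappa)^r\le(4en\kappa)^r .
\]
We have $\binom mr\ge(m/r)^r$ for $m\ge r$, and $n\kappa\ge1$. So $\P(m(t,r)>30n\kappa r)\le(4e/30)^r\le e^{-r}$. Let $G$ be the event that $m(t_1,r)$ and $m(t_2,r)$ are at most $30n\kappa r$ for all $r\ge s$. Then $\P(G^c)\le4e^{-s}$. Call a number \emph{$d$-close} if it lies within $d\kappa$ of $t_1$ or $t_2$. On $G$, at most $60n\kappa(d+s)$ of the $V_i$ are $d$-close, for every integer $d\ge0$.

\emph{Step 2: Counting fixed points.} Let $I'$ be either $I$ or $[0,1]\setminus I$, let $0<\lambda\le1/(1000n\kappa)$, and put
\[
L_i=1-\lambda\one_{I'}(V_i)+\lambda|I'|\ge\tfrac12,\qquad L=\prod_{i=1}^nL_i,\qquad \mu=\E(L\one_G).
\]
We claim that $\mu\le3e^s$. Take two independent training sets $z^0,z^1$ and independent Bernoulli$(\lambda)$ variables $a_1,\dots,a_n$. For $\sigma\in\{0,1\}^n$ let $z^\sigma=(z_i^{\sigma_i})_{i\le n}$. Let $V_i^0(\sigma)$ be $V_i$ computed from $z^\sigma$ with $z_i^0$ in position $i$. Define a random map $\Phi$ of $\{0,1\}^n$ into itself by
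\[
\Phi_i(\sigma)=a_i\one_{I'}\big(V_i^0(\sigma)\big),
\]
and let $\mathcal F$ be its set of fixed points.

Given $z^\sigma$, the pairs $(a_i,V_i^0(\sigma))$ are independent. The variable $V_i^0(\sigma)$ equals $V_i(z^\sigma)$ if $\sigma_i=0$, and it is uniform if $\sigma_i=1$. So the event $\Phi_i(\sigma)=\sigma_i$ has conditional probability $1-\lambda\one_{I'}(V_i(z^\sigma))$ if $\sigma_i=0$, and $\lambda|I'|$ if $\sigma_i=1$. Each $z^\sigma$ is distributed like $T_n$. Expanding the product $L$ thus gives $\mu=\E\sum_{\sigma\in\mathcal F}\one_G(z^\sigma)$. Since $\sum_{\sigma\in\mathcal F}1/|\mathcal F|\le1$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:cs}
\mu^2\le\E\sum_{\sigma\in\mathcal F}\one_G(z^\sigma)\,|\mathcal F|.
\end{equation}

Let $N_d(\sigma)$ be the number of $i$ such that $a_i=1$ and $V_i^0(\sigma)$ is $d$-close. Suppose that two fixed points $\sigma,\sigma'$ differ in exactly $d$ coordinates. In each of these coordinates, $a_i=1$ and exactly one of $V_i^0(\sigma),V_i^0(\sigma')$ lies in $I$. These two numbers differ by at most $d\kappa$, so $i$ is counted by $N_d(\sigma)$. For $\sigma\in\mathcal F$ we conclude that
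\[
|\mathcal F|\le\sum_{d\ge0}\binom{N_d(\sigma)}d\le\sum_{d\ge0}2^{-d}\,3^{N_d(\sigma)}.
\]
Given $z^\sigma$, the index $i$ is counted by $N_d(\sigma)$ with probability $\lambda\one\{V_i(z^\sigma)\text{ is $d$-close}\}$ if $\sigma_i=0$, and with probability at most $4\lambda d\kappa$ if $\sigma_i=1$. Repeating the expansion above, and then using $L_i\ge1/2$ and Step~1, we get
\begin{align*}
\E\sum_{\sigma\in\mathcal F}\one_G(z^\sigma)\,3^{N_d(\sigma)}
&\le\E\Big[\one_G\prod_{i=1}^n\big(L_i+2\lambda\one\{V_i\text{ is $d$-close}\}+8\lambda d\kappa\big)\Big]\\
&\le\mu\exp\big(240\lambda n\kappa(d+s)+16\lambda n\kappa d\big)\le\mu\,e^{0.256(d+s)}.
\end{align*}
Now \eqref{eq:cs} gives $\mu^2\le\mu e^s\sum_{d\ge0}2^{-d}e^{0.256d}\le3\mu e^s$, as claimed.

\emph{Step 3: The tail bound.} The two choices of $I'$ give $L_i=1\pm\lambda(\one_I(V_i)-|I|)$. We have $\log(1+u)\ge u-u^2$ for $|u|\le1/2$, and $\sum_i(\one_I(V_i)-|I|)^2\le n(2|I|+Y(I))$. Hence
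\[
\log L\ge\pm\lambda nY(I)-\lambda^2n\big(2|I|+|Y(I)|\big).
\]
By Steps 1 and 2 and Markov's inequality, $\log L\le2s$ holds for both signs with probability at least $1-10e^{-s}$. In that case $|Y(I)|\le4s/(\lambda n)+4\lambda|I|$. Finally, choose $\lambda=\min\{1/(1000n\kappa),\sqrt{s/(n|I|)}\}$.
\end{proof}

\subsection{Proof of the main result}
\begin{proof}[Proof of Theorem~\ref{thm:cont}]
(i) Put $\zeta=\eta/15$. If $\zeta<B\eps$, the bound is trivial. Otherwise apply Lemma~\ref{lem:inv} at $\alpha_1$ and $\alpha_2$. By Markov's inequality and Lemma~\ref{lem:var}, its conditions fail with probability at most $C(1/n+\kappa^2+\nu)/\zeta^2$. The bound on the expectation follows by integration.

(ii) Here $\bar d(\eps)=0$ almost surely, so Lemma~\ref{lem:inv} gives $\err^\star(0)\le14(\|Y\|_\infty+B\eps)$. We may assume $\kappa\le1/2$. For $l\ge0$ let $\pi_l(t)$ be $t$ rounded down to a multiple of $2^{-2^l}$, and let $\pi_{-1}(t)=\lfloor t\rfloor$. As $t$ ranges over $[0,1]$, there are at most $2^{2^l}$ nonempty intervals $(\pi_{l-1}(t),\pi_l(t)]$, each of length at most $2^{-2^{l-1}}$. Lemma~\ref{lem:exp} with $s=2^l+s'$, a union bound and summation over $s'$ give
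\[
\E\sup_t\big|Y(\pi_l(t))-Y(\pi_{l-1}(t))\big|\le C\Big(\sqrt{2^l\,2^{-2^{l-1}}/n}+2^l\kappa\Big).
\]
Let $l_0\ge0$ be minimal with $2^{-2^{l_0}}\le\kappa$, so that $2^{l_0}\le2\log_2(1/\kappa)$. Since $Y(t)+t$ is nondecreasing, $\|Y\|_\infty\le\sup_t|Y(\pi_{l_0}(t))|+\kappa$. Moreover $Y(0)=Y(1)=0$ almost surely. Summing over $l\le l_0$ yields $\E\|Y\|_\infty\le C(n^{-1/2}+\kappa\log(1/\kappa))$, which implies the claim.
\end{proof}

\section{Proofs for Section~\ref{sec:opt}}\label{app:low}
\begin{lemma}\label{lem:sel}
Let $0<p<q<r<1$, $\chi=(r-p)^2/(p(1-p))$ and $m\ge1$.
\begin{enumerate}[label=(\alph*)]
\item $\P(\Bin(m,p)\ge rm)\ge(r/4)^2e^{-m\chi}$.
\item For every integer $1\le h\le(r-q)m$ there are integers $d\ge1$ and $\theta\ge qm-1$ with the following property. Among $d$ independent $\Bin(m,p)$ variables, one is at least $\theta+h+1$ and all others are at most $\theta$ with probability at least $\frac{r^2}{100}\exp(-2h\chi/(r-q))$.
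\end{enumerate}
\end{lemma}
\begin{proof}
(a) \citet{GM} prove that $\P(\Bin(m,r)\ge rm)>1/4$ if $r>1/m$. If $r\le1/m$, this probability is at least $r$. By a change of measure and the Cauchy--Schwarz inequality, its square is at most $(1+\chi)^m\,\P(\Bin(m,p)\ge rm)$.

(b) Let $K=\lfloor(r-q)m/h\rfloor\ge(r-q)m/(2h)$ and $g_l=\P(\Bin(m,p)\ge\lceil qm\rceil+lh)$. By (a), $g_K\ge(r/4)^2e^{-m\chi}$. So some $0\le l<K$ satisfies
\[
g_{l+1}/g_l\ge g_K^{1/K}\ge(r/4)^2e^{-2h\chi/(r-q)}.
\]
Take $\theta=\lceil qm\rceil+lh-1$ and $d=\lfloor1/g_l\rfloor$. The probability in question is $d\,g_{l+1}(1-g_l)^{d-1}$, which is at least $g_{l+1}/(2e\,g_l)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Constants may depend on $\alpha$, and we assume $\eta\le\min\{\alpha,1-\alpha\}/10$. It suffices to attain each of the three terms by a separate example. In all examples $y\ge0$. So $y_{n+1}$ is not covered if at least $\alpha n$ of the $n$ values defining $q^\star_\alpha$ are below $-\delta$. In the first two examples, $y$ is uniform on $[0,1/B]$ and independent of $x$, and $H=\delta+2/B$. Here $B>0$ is arbitrary, and $\delta=0$ is allowed.

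\emph{Example 1: sampling noise.} Let $x$ be Bernoulli$(\alpha-2\eta)$ and $\A(x,T)=-H(1-x)$, which is $(0,0)$-stable. By Lemma~\ref{lem:sel}(a), at least $\alpha n$ training points have $x_i=1$ with probability at least $ce^{-Cn\eta^2}$. These points have $\hat u_i\le1/B$. A test point with $x_{n+1}=0$ is then not covered, so the coverage is at most $\alpha-2\eta$.

\emph{Example 2: rare large changes.} By Example~1 we may assume $n\eta^2\ge1$. The feature consists of a type and an independent variable $\xi$ that is uniform on $\R/\mathbb Z$. The types $0,1,2$ have probabilities $\alpha-5\eta$, $12\eta$ and $1-\alpha-7\eta$. Let $\Sigma(T)\in\R/\mathbb Z$ be the sum of $\xi$ over the points of type 1 in $T$, and let $\gamma=\min\{1/12,\nu/(288\eta^2)\}$. The algorithm predicts $0$ if $x$ has type 0, or if $x$ has type 1 and $\Sigma(T)+\xi\in[0,\gamma)$. Otherwise it predicts $-H$. We can have $\Delta_i\ne0$ only if $x_i$ and $x_{n+1}$ both have type 1 and one of two uniform variables falls into $[0,\gamma)$. So $\nu_n(0)\le(12\eta)^2\cdot2\gamma\le\nu$.

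Let $N_0$ and $N_1$ count the training points of types 0 and 1, and let
\[
E=\{N_0+N_1/2\ge\alpha n,\ N_1\ge1,\ \Sigma(T_n)\in[0,\gamma)\}.
\]
The variable $N_0+N_1/2$ has mean $(\alpha+\eta)n$ and variance at most $n/4$. Hence $\P(E)\ge(1-1/4-e^{-12})\gamma\ge\gamma/2$.

On $E$, all training points of types 0 and 1 have $\hat y_i^{\backslash i}=0$, and so $\hat u_i\le1/B$. A test point of type 2 is therefore not covered. Now consider a test point of type 1. With conditional probability $1-\gamma$ we have $\pred=-H$, and then $\predl=-H$ for all $i$ of type 0. By Markov's inequality, $\predl=-H$ for at least half of the $i$ of type 1 with conditional probability at least $1-2\gamma$. If both events occur, neither method covers. So on $E$ the coverage is at most $\alpha-5\eta+12\eta\cdot3\gamma\le\alpha-2\eta$.

\emph{Example 3: small changes.} Let $\eps>0$ and $h=\lfloor\delta/\eps\rfloor+1$. If $h>\eta n$, then $\eta\delta/\eps>n\eta^2-1$ and Example~1 suffices. Otherwise take $d$ and $\theta$ from Lemma~\ref{lem:sel}(b) with $m=n$ and $(p,q,r)=(\alpha-2\eta,\alpha,\alpha+\eta)$. Let $y=0$, and let $x=(\xi_1,\dots,\xi_d)$ have independent Bernoulli$(p)$ coordinates. Let $S_k(T)$ be the sum of $\xi_k$ over $T$, and put
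\[
\A(x,T)=-\eps\max_{k\le d}\,(1-\xi_k)\big(S_k(T)-\theta\big)_+ .
\]
This algorithm is $(\eps,0)$-stable. With probability at least $ce^{-C\eta h}\ge c'e^{-C\eta\delta/\eps}$, one coordinate $k$ has $S_k(T_n)\ge\theta+h+1\ge\alpha n$, while all other sums are at most $\theta$. In that case, at least $\alpha n$ training points have $\xi_k=1$, and hence $\hat u_i=0$. For a test point with $\xi_k=0$, the prediction $\pred$ and all $\predl$ are at most $-\eps h<-\delta$. So the coverage is at most $p=\alpha-2\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lowcont}]
(i) Use Examples 1 and 2 with $\delta=0$ and with $\eta$ a small multiple of $n^{-1/2}$ and $\sqrt\nu$, respectively. This gives the first two terms; if $n\eta^2<1$ in Example~2, the second term is dominated by the first. For the third term, let $y$ be uniform on $[0,1/B]$ and independent of $x$. Consider the two algorithms that predict $0$ from $n-1$ observations, and $\eps$ or $-\eps$ from $n$ observations. With $U=By_{(\lceil\alpha n\rceil)}$, their coverages are $\min\{1,U+B\eps\}$ and $\max\{0,U-B\eps\}$. These differ by at least $B\eps$, so one of them has expected error at least $B\eps/2$.

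(ii) By scaling we may take $B=1$. In view of (i), we may assume that $\eps>0$ is sufficiently small and that $n\ge\eps^{-3/2}$. All limits below refer to $\eps\to0$, uniformly in such $n$. Let $A=\lfloor\eps^{-1/5}\rfloor$, $m=\lfloor n/(2A)\rfloor$ and $h=\lfloor c_0\log A\rfloor$. Take $d$ and $\theta$ from Lemma~\ref{lem:sel}(b) with $(p,q,r)=(1/16,1/2,3/4)$. We choose the universal constant $c_0>0$ so small that the probability in that lemma is at least $cA^{-1/2}$.

Let $y$ be uniform on $[0,1]$, and divide $[0,1]$ into $A$ cells of equal length. The feature is independent of $y$. It consists of a uniform key and of independent Bernoulli$(1/16)$ variables $\xi_{a,k}$, for $a\le A$ and $k\le d$. Among the training points whose response lies in cell $a$, select the $m$ with the smallest keys (all of them if there are fewer; ties are broken lexicographically). Let $S_{a,k}$ be the sum of $\xi_{a,k}$ over these points, and put
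\[
\mu_a(x)=\min\Big\{h,\ \max_{k\le d}\xi_{a,k}(S_{a,k}-\theta)_+\Big\},\qquad
\A(x,T)=\eps\sum_{a\le A}\mu_a(x).
\]
Deleting a point affects only its own cell $a$ and changes each $S_{a,k}$ by at most one. So the algorithm is symmetric and $(\eps,0)$-stable. Its predictions lie in $[0,\eps hA]\subseteq[0,1/(2A)]$.

Let $\mathcal G$ be generated by the cells and keys of all training points and, for each point in a cell $a$, its variables $(\xi_{a,k})_{k\le d}$. This $\sigma$-field determines the functions $\mu_a$ and their leave-one-out versions. Call a cell $a$ successful if $(S_{a,k})_{k\le d}$ has the property in Lemma~\ref{lem:sel}(b). Let $E\in\mathcal G$ be the event that some cell is successful and that all cell counts $N_a$ satisfy $|AN_a/n-1|\le A^{-2}$. By Chebyshev's inequality, the latter condition fails with probability at most $A^6/n\to0$. Given the cells of the training points, successes are independent. Hence $\P(E)\to1$.

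On $E$, let $a$ be the first successful cell and $t$ its midpoint. Put $\bar\mu=\sum_{a'\ne a}\int\mu_{a'}\,d\mathcal P\le hA$. Since $\mu_a=h\,\xi_{a,k}$ for one index $k$,
\[
F_n(t)=t+\eps\,(h/16+\bar\mu).
\]
Let $\widehat H$ be the empirical distribution function of $y_1,\dots,y_n$. Then
\[
\Fh(t)=\widehat H(t)+D,\qquad D=\frac1n\sum_{i=1}^n\one\{t<y_i\le t+\hat y_i^{\backslash i}\}.
\]
Only points in cell $a$ contribute to $D$. Given $\mathcal G$, their indicators are independent, with means $A\eps(\mu_a^{\backslash i}(x_i)+\bar\mu)$. At least $m/2$ of these points have $\xi_{a,k}=1$, and hence $\mu_a^{\backslash i}(x_i)=h$. For small $\eps$ we obtain
\[
\E(D\mid\mathcal G)\ge\eps h/5+\eps(1-A^{-2})\bar\mu\ge F_n(t)-t+\eps h/8 .
\]
The conditional variance of $D$ is at most $2\eps hA/n=o(\eps^2h^2)$. So with probability at least $1/2$,
\[
\Fh(t)-F_n(t)\ge\eps h/10-\sup_{0\le u\le1}|\widehat H(u)-u|.
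\]
The levels $\alpha_1=0$ and $\alpha_2=\Fh(t)$ show that $\err^J(0)\ge\Fh(t)-F_n(t)$. The last supremum has expectation at most $2/\sqrt n$, by Proposition~\ref{prop:dkw}(i) for a constant predictor and $\delta\to0$. Therefore $\E\err^J(0)\ge\eps h/20-2/\sqrt n$. Since $h\ge c\log(e/\eps)$, this bound and the bound $cn^{-1/2}$ from (i) together prove (ii).
\end{proof}

\end{document}
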